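\documentclass{article}

\title{\textbf{The symmetric $\beta$-model without symmetry}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\HYP}{\mathrm{HYP}}
\newcommand{\WKLo}{\mathsf{WKL}_0}
\newcommand{\UU}{\mathcal{U}}

\usepackage{amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\maketitle

\addcontentsline{toc}{section}{Abstract}

\begin{abstract}
  We give a short proof of Simpson's theorem that, in a suitable
  countable $\beta$-model, the reals definable from any given real $Y$
  are exactly those hyperarithmetical in $Y$.  The proof makes every
  definable relation of the model a union of $\Sigma^1_1$ relations.
  It needs no symmetry argument, no second model, and no relativized
  forcing.
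\end{abstract}

\tableofcontents

\section{The main theorem}
\label{sec:main}

This note concerns definability in $\omega$-models for $L_2$, the
language of second order arithmetic \cite{sosoa}.  A \emph{real} is a
subset of $\omega$, identified with its characteristic function, and
an \emph{$\omega$-model} is a nonempty set $M$ of reals.  It is a
\emph{$\beta$-model} if it gives the correct truth value to each
$\Sigma^1_1$ sentence with parameters in $M$.

For $A,B\in M$, say that $A$ is \emph{definable from $B$ in $M$} if,
for some $L_2$-formula $\varphi(Y,X)$ with no other free variables,
$A$ is the only member of $M$ with $M\models\varphi(B,A)$.  This
includes definitions of the form $A=\{n:M\models\psi(n,B)\}$.  Write
$A\le_\HYP B$ if $A$ is hyperarithmetical in $B$.

\begin{thm}[Simpson]\label{thm:main}
  There is a countable $\beta$-model $M$ such that, for all
  $A,B\in M$,
  \begin{center}
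    $A$ is definable from $B$ in $M$ if and only if $A\le_\HYP B$.
  \end{center}
\end{thm}

The relation $\le_\HYP$ is $\Pi^1_1$, so it makes no difference
whether the right side is read in $M$ or in the real world.

The proof uses two classical facts, for which see \cite[Chapters I and
II]{sacks} or \cite[\S\S V.1 and VIII.3]{sosoa}.  Here and below,
$\Sigma^1_1$ and $\Pi^0_1$ are lightface unless parameters are
mentioned.
\begin{itemize}
\item \emph{Normal form.}  The $\Sigma^1_1$ relations on reals are
  those of the form $\exists f\,\theta(\bar X,f)$, where $f$ ranges
  over $\omega^\omega$ and $\theta$ is $\Pi^0_1$.  They include the
  arithmetical relations, and they are closed under conjunction and
  under existential quantification over reals and functions.
\item \emph{Kleene's theorem.}  $A\le_\HYP B$ if and only if $A$ is
  $\Delta^1_1$ in $B$.
\end{itemize}

Let $k\ge1$.  Call $U\subseteq(2^\omega)^k$ \emph{open} if it is a
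union of $\Sigma^1_1$ sets.  Let $U^\perp$ be the union of all
$\Sigma^1_1$ subsets of $(2^\omega)^k$ which are disjoint from $U$.
Our first lemma builds the model.

\begin{lem}\label{lem:build}
  Let $\UU$ be a countable family of open sets, of any arities.  There
  is a countable $\omega$-model $M$ such that the following hold for
  all $k$ and all $\bar A\in M^k$.
  \begin{enumerate}
  \item[(a)] If $S\subseteq(2^\omega)^{k+1}$ is $\Sigma^1_1$ and
    $(\bar A,Z)\in S$ for some real $Z$, then $(\bar A,Z)\in S$ for
    some $Z\in M$.
  \item[(b)] If $U\in\UU$ has arity $k$, then
    $\bar A\in U\cup U^\perp$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Take variables $X_0,X_1,\dots$ for reals and $f_0,f_1,\dots$ for
  elements of $\omega^\omega$.  A \emph{condition} is a $\Pi^0_1$
  formula $p$ in finitely many of these variables which has a
  \emph{solution}, i.e., an assignment to all the variables making $p$
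  true.  Below, $\bar X$ denotes any tuple $(X_{n_1},\dots,X_{n_k})$,
  repetitions allowed.

  Suppose that $S$ is $\Sigma^1_1$, with normal form $\exists
  f\,\theta$, and that some solution of $p$ has $\bar X\in S$.  To
  \emph{impose} $\bar X\in S$ is to replace $p$ by
  $p\land\theta(\bar X,f_j)$, where $f_j$ does not occur in $p$.  This
  is again a condition, and all of its solutions have $\bar X\in S$.

  Starting from $0=0$, we form conditions $p_0,p_1,\dots$ by
  performing the following countably many tasks, one at each stage.
  In each task $p$ is the current condition, and it is left unchanged
  if no instruction applies.
  \begin{enumerate}
  \item For each of the variables $v$ and each $n\in\omega$: add a
    conjunct $v(n)=c$, where $c$ is the value of $v(n)$ in some
    solution of $p$.
  \item For each $\Sigma^1_1$ set $S$ and each $\bar X$ of suitable
    length: choose $X_m$ occurring neither in $p$ nor in $\bar X$.  If
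    some solution of $p$ has $(\bar X,X_m)\in S$, impose
    $(\bar X,X_m)\in S$.
  \item For each $U\in\UU$ and each $\bar X$ of suitable length: if
    some solution of $p$ has $\bar X\in U$, then it has $\bar X\in S$
    for some $\Sigma^1_1$ set $S\subseteq U$.  In this case impose
    $\bar X\in S$.
  \end{enumerate}

  The tasks of type 1 determine an assignment $\alpha$, and $\alpha$
  is a solution of every $p_s$.  Otherwise, since $p_s$ is $\Pi^0_1$,
  finitely many of the values $v(n)$ given by $\alpha$ would suffice
  to falsify $p_s$.  Some later condition implies $p_s$ and specifies
  those values, so it would have no solution.

  Put $M=\{\alpha(X_n):n\in\omega\}$.  Given $\bar A\in M^k$, choose
  $\bar X$ with $\alpha(\bar X)=\bar A$.  For (a), suppose
  $(\bar A,Z)\in S$, and consider the task of type 2 for $S$ and
  $\bar X$.  Changing $\alpha(X_m)$ to $Z$ gives a solution of $p$
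  with $(\bar X,X_m)\in S$.  So this was imposed, and
  $(\bar A,\alpha(X_m))\in S$.

  For (b), consider the task of type 3 for $U$ and $\bar X$.  If
  something was imposed, then $\bar A\in U$.  If not, the values of
  $\bar X$ in the solutions of $p$ form a $\Sigma^1_1$ set which is
  disjoint from $U$ and contains $\bar A$.  Then $\bar A\in U^\perp$.
\end{proof}

Next we choose $\UU$.  Consider $L_2$-formulas
$\varphi(Y_1,\dots,Y_k)$, built with $\lnot$, $\lor$ and $\exists$,
whose free variables are among the set variables displayed.  Define
$[\varphi]\subseteq(2^\omega)^k$ by recursion on the number of logical
symbols.  For atomic $\varphi$, let $[\varphi]$ be the set of tuples
satisfying $\varphi$.  Then put
\begin{align*}
  [\varphi\lor\psi]&=[\varphi]\cup[\psi], &
  [\exists n\,\varphi(n)]&=\textstyle\bigcup_{n\in\omega}[\varphi(\underline n)],\\
  [\lnot\,\varphi]&=[\varphi]^\perp, &
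  [\exists Z\,\varphi]&=\{\bar A:(\bar A,Z)\in[\varphi]\text{ for some real }Z\},
\end{align*}
where $\underline n$ is the numeral for $n$.  Each $[\varphi]$ is
open, because projections of $\Sigma^1_1$ sets are $\Sigma^1_1$.  Fix
$M$ as in Lemma \ref{lem:build} for the countable family of all the
sets $[\varphi]$.

\begin{lem}\label{lem:truth}
  For $\bar A\in M^k$, we have $M\models\varphi(\bar A)$ if and only
  if $\bar A\in[\varphi]$.
\end{lem}

\begin{proof}
  We follow the recursion.  Atomic formulas, disjunctions and number
  quantifiers are immediate.  For negation, note that by (b) the tuple
  $\bar A$ lies in exactly one of $[\varphi]$ and $[\lnot\,\varphi]$.
  For a set quantifier, it suffices to see that if
  $(\bar A,Z)\in[\varphi]$ for some real $Z$, then the same holds for
  some $Z\in M$.  This is (a), applied to a $\Sigma^1_1$ subset of
  $[\varphi]$ containing $(\bar A,Z)$.
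\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Arithmetical formulas are absolute to $M$, and by (a) every true
  $\Sigma^1_1$ sentence with parameters in $M$ has a witness in $M$.
  Thus $M$ is a $\beta$-model.

  Suppose that $\varphi$ defines $A$ from $B$ in $M$.  By Lemma
  \ref{lem:truth} there is a $\Sigma^1_1$ set $S$ with
  $(B,A)\in S\subseteq[\varphi]$.  We claim that $A$ is the only real
  $Z$ with $(B,Z)\in S$.  Otherwise, for some $n$, there is a real $Z$
  such that
  \[
    (B,Z)\in S\quad\text{and}\quad Z(n)\ne A(n).
  \]
  By (a), with parameters $B$ and $A$, there is such a $Z$ in $M$.
  Lemma \ref{lem:truth} then gives $M\models\varphi(B,Z)$, contrary to
  the uniqueness of $A$.  The claim follows, and so for all $n$ and
  $i$,
  \[
    A(n)=i\iff\exists Z\,((B,Z)\in S\text{ and }Z(n)=i).
  \]
  Hence $A$ is $\Delta^1_1$ in $B$, that is, $A\le_\HYP B$.

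  Conversely, let $A,B\in M$ with $A\le_\HYP B$.  Then
  $A=\{n:\sigma(n,B)\}$ for some $\Sigma^1_1$ formula $\sigma$.  Since
  $M$ is a $\beta$-model, $\forall n\,(n\in
  X\leftrightarrow\sigma(n,Y))$ defines $A$ from $B$ in $M$.
\end{proof}

\begin{rem}
  Theorem \ref{thm:main} is the main result of Simpson \cite[Theorem
  1.3]{symm}.  The case $B=\emptyset$ was announced by Friedman
  \cite[Theorem 4.3]{friedman} and proved in \cite[Theorem 1.1]{symm}.
  We know of no earlier proof other than Simpson's.  After setting up
  a version of Gandy forcing, that proof takes four further steps:
  \begin{enumerate}
  \item permuting coordinates to show that all generic models have the
    same theory;
  \item finding a second generic model which shares only
    hyperarithmetical reals with the first;
  \item relativizing the forcing and both of these steps to a real;
  \item showing, by another permutation argument, that a generic
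    sequence is generic over each of its own terms.
  \end{enumerate}
  None of the four is needed above.  Lemmas \ref{lem:build} and
  \ref{lem:truth} correspond to the existence of generics and the
  truth lemma, which are stated without detailed proof in \cite{symm}.
  The saving comes from attaching $[\varphi]$ to tuples of reals
  rather than to positions in a generic sequence.  A $\Sigma^1_1$
  reason for $\varphi(B,A)$ then applies to every pair in $M$, and the
  $\beta$-model property supplies the rival to $A$ inside $M$ itself.
\end{rem}

\begin{rem}
  The ingredients have the following sources.  Building $M$ from
  finitely many $\Sigma^1_1$ demands at a time on a sequence of reals
  is Simpson's idea \cite{symm}.  Our open sets are those of the
  Gandy--Harrington topology (see \cite{hkl}), and keeping track of
  normal form witnesses is the usual way to prove the Baire property
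  of that space, i.e., that countably many dense open sets have dense
  intersection.  The clauses for $[\varphi]$ are the usual forcing
  clauses.  Lemma \ref{lem:truth} is modeled on the fact that, in a
  generic structure for Robinson's finite forcing, each formula is
  equivalent to a disjunction, possibly infinite, of existential
  formulas; see Barwise/Robinson \cite{br} and Hodges \cite{hodges}.
  No result from these sources is used in the proof.
\end{rem}

\section{The recursion-theoretic counterpart}
\label{sec:wkl}

The argument of \S\ref{sec:main} also applies to Turing reducibility,
written $\le_T$.  Recall from \cite[\S VIII.2]{sosoa} that an
$\omega$-model satisfies $\WKLo$ when it is closed under join and
$\le_T$ and contains a path through each of its infinite binary trees.

\begin{thm}[Simpson]\label{thm:wkl}
  There is a countable $\omega$-model $M$ of $\WKLo$ such that, for
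  all $A,B\in M$,
  \begin{center}
    $A$ is definable from $B$ in $M$ if and only if $A\le_T B$.
  \end{center}
\end{thm}

\begin{proof}
  Replace $\Sigma^1_1$ by $\Pi^0_1$ in the definitions of open sets
  and $U^\perp$, and in (a).  Omit the variables $f_j$, and impose
  $\bar X\in S$ by adding it as a conjunct.  The $\Pi^0_1$ relations
  on $2^\omega$ include the atomic ones and are closed under
  conjunction and, by K\"onig's lemma, under projection.  So the
  proofs of Lemmas \ref{lem:build} and \ref{lem:truth} still apply.

  Now (a) says that $M$ meets every nonempty subset of $2^\omega$
  which is $\Pi^0_1$ in members of $M$.  These subsets include $\{Z\}$
  whenever $Z\le_TA\oplus B$ with $A,B\in M$.  They also include the
  set of paths through any infinite binary tree in $M$.  Hence
  $M\models\WKLo$.

  If $A$ is definable from $B$ in $M$, the claim in the proof of
  Theorem \ref{thm:main} shows that $\{A\}$ is $\Pi^0_1$ in $B$.  Thus
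  $A$ is the only path through a $B$-recursive binary tree, and so
  $A\le_TB$.  Conversely, if $A\le_TB$, then $A$ has an arithmetical
  definition from $B$, and this is absolute to $M$.
\end{proof}

\begin{rem}
  Theorem \ref{thm:wkl} was first proved in \cite{pizowkl}, and again
  in \cite[Theorem 3.3]{symm}.  Those papers credit the case
  $B=\emptyset$ to Friedman.
\end{rem}

\section{A further consequence}
\label{sec:further}

We return to the $\beta$-model $M$ of \S\ref{sec:main} and extend
Theorem \ref{thm:main} from singletons to sets which are countable in
$M$.  For a real $C$, put $(C)_n=\{m:\langle m,n\rangle\in C\}$.  We
use the effective perfect set theorem \cite[\S III.6]{sacks} in this
form: if a countable set of reals is $\Sigma^1_1$ in $B$, then all of
its members are hyperarithmetical in $B$.

\begin{thm}\label{thm:countable}
  Let $B,C\in M$ and $D=\{A\in M:M\models\varphi(B,A)\}$.  If
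  $D\subseteq\{(C)_n:n\in\omega\}$, then $A\le_\HYP B$ for every
  $A\in D$.
\end{thm}

\begin{proof}
  Given $A\in D$, use Lemma \ref{lem:truth} to find a $\Sigma^1_1$ set
  $S$ with $(B,A)\in S\subseteq[\varphi]$.  Suppose that some real $Z$
  satisfies $(B,Z)\in S$ and $\forall n\,(Z\ne(C)_n)$.  By (a) there
  is such a $Z$ in $M$.  Then $Z\in D$ by Lemma \ref{lem:truth},
  contrary to the hypothesis on $D$.  So $\{Z:(B,Z)\in S\}$ is
  countable.  As it is $\Sigma^1_1$ in $B$ and contains $A$, we have
  $A\le_\HYP B$.
\end{proof}

\begin{thebibliography}{9}
\addcontentsline{toc}{section}{References}

\bibitem{br}
J.~Barwise and A.~Robinson, Completing theories by forcing,
\emph{Annals of Mathematical Logic} 2 (1970), 119--142.

\bibitem{friedman}
H.~Friedman, Some systems of second order arithmetic and their use,
\emph{Proceedings of the International Congress of Mathematicians
(Vancouver, 1974)}, vol.~1, Canadian Mathematical Congress, 1975,
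235--242.

\bibitem{hkl}
L.~A. Harrington, A.~S. Kechris and A.~Louveau, A Glimm--Effros
dichotomy for Borel equivalence relations, \emph{Journal of the
American Mathematical Society} 3 (1990), 903--928.

\bibitem{hodges}
W.~Hodges, \emph{Building Models by Games}, London Mathematical
Society Student Texts 2, Cambridge University Press, 1985.

\bibitem{sacks}
G.~E. Sacks, \emph{Higher Recursion Theory}, Springer-Verlag, 1990.

\bibitem{pizowkl}
S.~G. Simpson, $\Pi^0_1$ sets and models of $\WKLo$, in \emph{Reverse
Mathematics 2001}, Lecture Notes in Logic 21, Association for Symbolic
Logic, 2005, 352--378.

\bibitem{sosoa}
S.~G. Simpson, \emph{Subsystems of Second Order Arithmetic}, second
edition, Cambridge University Press, 2009.

\bibitem{symm}
S.~G. Simpson, A symmetric $\beta$-model, arXiv:1803.02336, 2018
(written in 2000).

\end{thebibliography}

\end{document}
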